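\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\ihead}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\theme}[1]{\begin{flushleft}{\bf #1}\end{flushleft}}
\newcommand{\done}{\hfill$\Box$\par}

\title{\bf The image and the fibers of a toric morphism\\
       from one splitting of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Liu, and Yau described the image, the fibers, and a flattening
stratification of a toric morphism in terms of fans. We give a short
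proof of their theorem. Over each orbit of the target we split the
lattice of the domain once. The product structure, the index, and the
irreducible components of the fibers are then read off from one
identity between monomials, and connectedness follows from convexity.
The argument applies to every toric morphism and keeps the scheme
structure of the fibers. The original statement needs two amendments,
concerning properness and the normality of the image, and we determine
exactly when it holds without them. Three examples are included.
\end{abstract}

\noindent{\small MSC number 2020: 14M25, 14D06.}

\setcounter{section}{-1}
\section{Introduction and outline.}

\theme{Introduction.}

Many elliptic Calabi--Yau manifolds in F-theory are constructed by
restricting a toric morphism $f:X_{\Sigma'}\to X_\Sigma$ to a
hypersurface (e.g.\ [H-L-Y] and [Br]). To study their degenerate
fibers one needs to know all the fibers of $f$. These are the subject
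of the main theorem of Hu, Liu, and Yau, Proposition 2.1.4 of [H-L-Y].
For $f$ induced by $\varphi:N'\to N$ it makes three assertions, whose
terms are recalled in Sec.\ 2.1.
\begin{itemize}
\item[(I)] The toric variety of the fan
 $\Sigma_\varphi=\Sigma\cap\varphi(N'_\R)$ embeds in $X_\Sigma$ as the
 image of $f$.
\item[(II)] For $\sigma\in\Sigma_\varphi$, every fiber over the orbit
 $O_\sigma$ consists of $\Ind(\sigma)$ disjoint copies of one
 connected reducible toric variety $F^c_\sigma$. Its irreducible
 components are given by the relative stars of the primitive cones
 over $\sigma$.
\item[(III)] The preimage of $O_\sigma$ is
 $\widetilde O_\sigma\times F^c_\sigma$, with
 $\widetilde O_\sigma\to O_\sigma$ a connected covering of degree
 $\Ind(\sigma)$. These orbits and the complement of the image form a
 flattening stratification.
\end{itemize}

The proof in [H-L-Y] treats the orbits of the domain one at a time.
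It must then show that their indices agree, assemble them into
components, and paste the product structures of the components
together. The shortest treatment we know is that of de Cataldo,
Migliorini, and Musta\c{t}\u{a}, for proper $f$ ([dC-M-M], Sec.\ 2).
They normalize the image and recognize the result as a toric variety
(Remark 2.3). They determine the Stein factorization by computing
$f_*\mathcal O$ (Proposition 2.1), and connectedness of fibers comes
from Zariski's theorem. This reduces the problem to surjective
$\varphi$, where they use a section of $\varphi$ to obtain a product
decomposition (Lemma 2.6) and then identify the components
(Proposition 2.7).

Our first theme is that none of these reductions is needed. We take
from Lemma 2.6 of [dC-M-M] the sublattice $L=\varphi^{-1}(N_\sigma)$
and the idea of splitting off a torus. The point added here is that
$L$ is a direct summand of $N'$ for {\it every} $\varphi$, and that
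any complement $K$ will do. The torus of $K$ is the covering
$\widetilde O_\sigma$ itself, so the index is visible at once. A whole
copy of $F^c_\sigma$ lies in a single toric variety with lattice $L$,
where relative stars are ordinary stars, so there is nothing to paste.
It is connected because $\varphi^{-1}(\sigma^\circ)$ is convex.
(The connectedness of this set is used in [H-L-Y], Lemma 2.1.7, to
compare indices.) The proof needs no Stein factorization, no
connectedness theorem, and no prior knowledge of the image. From toric
geometry it uses only the orbit--cone correspondence and the criterion
for properness.

Our second theme is the exact range of the theorem. As printed,
(I)--(III) carry no hypothesis, and in that form they are false.
Without properness the image need not be a subvariety and the count in
(II) can fail (Example 2.2.2). Even for projective varieties the image
need not be normal, and then $X_{\Sigma_\varphi}$ is only its
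normalization (Example 2.2.1). This last description is known
([B-P-S], Sec.\ 3.2; [dC-M-M], Remark 2.3), and we include its proof.
Proposition 2.1.3 below holds for all toric morphisms. It gives
(I)--(III) for every proper morphism, with ``embeds as'' replaced by
``is the normalization of'', and it gives them unchanged in every case
in which they are true (Corollary 2.1.5).

\head{Convention 0.1 [fibers].}
We work over $\C$, and points are closed points. Fibers and preimages
are schemes, while irreducible components carry the reduced structure.
The fibers in [H-L-Y] are the reductions of ours.

\head{Convention 0.2 [flattening stratification].}
This means a finite partition of the target into locally closed
subvarieties, over each of which the morphism is flat. No universal
property is meant; the orbits do not have one even for the identity
map.

\theme{Outline.}
{\small
\begin{quote}
1. Background from toric geometry.

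2. The image and the fibers of a toric morphism.

\quad 2.1 The structure theorem and its proof.

\quad 2.2 Examples.

3. Concluding remarks.
\end{quote}}

\section{Background from toric geometry.}

Our references are [Fu] and [C-L-S]. No result of [H-L-Y] or [dC-M-M]
is used in the proof.

\ihead{Notation:}
\begin{quote}
$N$, $M$, $T_N$: a lattice, its dual, and the torus $\Spec\C[M]$;

$\Sigma$, $|\Sigma|$, $X_\Sigma$: a finite fan in $N_\R$, its support,
and its toric variety;

$\tau\preceq\sigma$: $\tau$ is a face of $\sigma$, possibly equal to
$\sigma$;

$\sigma^\circ$: the relative interior of $\sigma$;

$N_\sigma$: the intersection of $N$ with the linear span of $\sigma$;

$U_\sigma=\Spec\C[\sigma^\vee\cap M]$, $O_\sigma$, $V(\sigma)$: the
chart, the orbit, and the orbit closure;

$I_\sigma=(\sigma^\vee\setminus\sigma^\perp)\cap M$.
\end{quote}
Recall that $|\Sigma|$ is the disjoint union of the sets
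$\sigma^\circ$, and that $v\in\sigma$ lies in $\sigma^\circ$ if and
only if $m(v)>0$ for all $m\in I_\sigma$.

A homomorphism $\varphi:N'\to N$ is a {\it map of fans}
$\Sigma'\to\Sigma$ if it carries each cone of $\Sigma'$ into a cone of
$\Sigma$. The associated {\it toric morphism}
$f:X_{\Sigma'}\to X_\Sigma$ is equivariant. Whenever
$\varphi(\tau)\subset\sigma$, it maps $U_\tau$ to $U_\sigma$ by
$f^*\chi^m=\chi^{m\circ\varphi}$.

\head{Fact 1.1 [orbits and cones].} ([Fu], Sec.\ 3.1.)
{\it
\begin{itemize}
\item[(1)] $X_\Sigma$ is the disjoint union of the orbits $O_\sigma$,
 and $U_\sigma=\bigcup_{\tau\preceq\sigma}O_\tau$.
\item[(2)] The ideal of $O_\sigma$ in $U_\sigma$ is spanned by the
 $\chi^m$ with $m\in I_\sigma$. Thus
 $O_\sigma=\Spec\C[\sigma^\perp\cap M]=T_{N/N_\sigma}$.
\item[(3)] $V(\tau)=\bigcup_{\rho\succeq\tau}O_\rho$. It is the toric
 variety of the star of $\tau$, the fan formed by the images in
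 $(N/N_\tau)_\R$ of the cones $\rho\succeq\tau$.
\end{itemize}}

\head{Fact 1.2 [properness].} ([Fu], Sec.\ 2.4.)
{\it $f$ is proper if and only if $\varphi^{-1}(|\Sigma|)=|\Sigma'|$.}

\medskip\noindent
In particular $f$ is proper whenever $X_{\Sigma'}$ is complete.

\section{The image and the fibers of a toric morphism.}

The theorem is stated and proved in Sec.\ 2.1. Sec.\ 2.2 shows why the
two amendments are necessary and illustrates the splitting.

\subsection{The structure theorem and its proof.}

Fix a map of fans $\varphi:\Sigma'\to\Sigma$ with toric morphism $f$.
Put $W=\varphi(N'_\R)$ and $N_\varphi=N\cap W$. Let $M_\varphi$ be the
dual of $N_\varphi$ and $r:M\to M_\varphi$ the restriction map. The
cones $\sigma\cap W$, $\sigma\in\Sigma$, form a fan $\Sigma_\varphi$
for the lattice $N_\varphi$, and $f$ factors as
$$
 X_{\Sigma'}\stackrel{g}{\longrightarrow}X_{\Sigma_\varphi}
 \stackrel{\nu}{\longrightarrow}X_\Sigma\,.
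$$

\head{Definition 2.1.1 [primitive cone, relative star].}
(After [H-L-Y].) For $\sigma\in\Sigma$ put
$$
 \Sigma'_\sigma=\{\tau\in\Sigma' :
      \varphi(\tau^\circ)\subset\sigma^\circ\},\qquad
 L_\sigma=\varphi^{-1}(N_\sigma),\qquad
 C_\sigma=|\Sigma'|\cap\varphi^{-1}(\sigma^\circ)\subset N'_\R\,.
$$
The minimal cones of $\Sigma'_\sigma$ are called {\it primitive}. For
$\tau\in\Sigma'_\sigma$, the {\it relative star} $\Star_\sigma(\tau)$
consists of the images in $(L_\sigma/N'_\tau)_\R$ of the cones
$\rho\in\Sigma'_\sigma$ with $\rho\succeq\tau$.

\head{Definition 2.1.2 [index].}
$\Ind(\sigma)$ is the order of the torsion subgroup of
$N/(N_\sigma+\varphi(N'))$.

\medskip\noindent
When $W=N_\R$ this group is finite, and it is the cokernel of
$N'/N'_\tau\to N/N_\sigma$ for any $\tau\in\Sigma'_\sigma$. So we
recover the index of [H-L-Y], which is defined in that case.

\theme{Image, fibers, and stratification.}

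\noindent{\bf Proposition 2.1.3 [toric morphism].}
{\it Let $f$ be any toric morphism.
\begin{itemize}
\item[(a)] The map $\nu$ is finite, and is the normalization of the
 closure $Z$ of $f(X_{\Sigma'})$. It is a closed embedding if and only
 if
 $$
  r(\sigma^\vee\cap M)=(\sigma\cap W)^\vee\cap M_\varphi
  \quad\mbox{for all }\sigma\in\Sigma. \eqno(*)
 $$
 If $f$ is proper, then $g$ is proper and surjective, and
 $f(X_{\Sigma'})=Z$.
\end{itemize}
For $\sigma\in\Sigma$ put $B_\sigma=O_\sigma\cap f(X_{\Sigma'})$. This
set is empty exactly when $C_\sigma$ is. Suppose that it is not empty.
\begin{itemize}
\item[(b)] There is a scheme $G_\sigma$ such that the fiber over every
 point of $B_\sigma$ is a disjoint union of $\Ind(\sigma)$ copies of
 $G_\sigma$. The irreducible components of $G_\sigma$ correspond
 bijectively to the primitive cones $\tau\in\Sigma'_\sigma$. They are
 the toric varieties of the fans $\Star_\sigma(\tau)$, and they meet
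 along common torus orbits. The connected components of $G_\sigma$
 correspond bijectively to those of $C_\sigma$. If $f$ is proper, then
 $G_\sigma$ is connected.
\item[(c)] $B_\sigma$ is a closed subtorus of $O_\sigma$, equal to
 $O_\sigma$ if $W=N_\R$. There are a torus $\widetilde O_\sigma$, an
 \'etale covering $p:\widetilde O_\sigma\to B_\sigma$ of degree
 $\Ind(\sigma)$, and an isomorphism
 $$
  f^{-1}(O_\sigma)\;\cong\;\widetilde O_\sigma\times G_\sigma
 $$
 under which $f$ becomes $p\circ\pr_1$. In particular $f$ is flat over
 $B_\sigma$.
\end{itemize}}

\ihead{Proof of Proposition 2.1.3.}
We begin with the familiar rule for the image of an orbit.

\head{Lemma 2.1.4 [preimages].}
{\it For every $\sigma\in\Sigma$ we have, as sets,
\begin{equation}\label{pieces}
 f^{-1}(O_\sigma)=\bigsqcup_{\tau\in\Sigma'_\sigma}O_\tau\,,\qquad
 C_\sigma=\bigsqcup_{\tau\in\Sigma'_\sigma}\tau^\circ .
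\end{equation}
Moreover, $f^{-1}(U_\sigma)$ is the toric variety of the subfan
$\Delta=\{\tau\in\Sigma':\varphi(\tau)\subset\sigma\}$.}

\ihead{Proof.}
Given $\tau\in\Sigma'$, let $\kappa$ be the smallest cone of $\Sigma$
containing $\varphi(\tau)$. If $m\in I_\kappa$, then
$\kappa\cap m^\perp$ is a proper face of $\kappa$ and so does not
contain $\varphi(\tau)$. Thus $m\circ\varphi\in I_\tau$. Hence
$m\circ\varphi$ is positive on $\tau^\circ$, and $f^*\chi^m$ vanishes
on $O_\tau$. This shows $\varphi(\tau^\circ)\subset\kappa^\circ$ and
$f(O_\tau)\subset O_\kappa$. Distinct cones have disjoint interiors
and disjoint orbits, so (\ref{pieces}) follows. Finally
$O_\kappa\subset U_\sigma$ if and only if $\kappa\preceq\sigma$, that
is, $\varphi(\tau)\subset\sigma$. \done

\medskip
In particular $B_\sigma$ and $C_\sigma$ are empty together. Fix
$\sigma$ for which they are not, and write $L=L_\sigma$.

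\ihead{Step 1. The splitting.}
The lattice $L$ is the kernel of $N'\to N/N_\sigma$, and $N/N_\sigma$
is torsion-free. So we may choose a decomposition
$$
 N'=K\oplus L\,,
$$
and $K$ injects into $N/N_\sigma$ with cokernel
$N/(N_\sigma+\varphi(N'))$. All cones of $\Delta$ lie in $L_\R$. Let
$Y$ be the toric variety of $\Delta$ for the lattice $L$, with orbits
$O^Y_\tau$ and orbit closures $V^Y(\tau)$. The dual of a cone
$\tau\subset L_\R$ imposes no condition along $K$. Therefore
$f^{-1}(U_\sigma)=T_K\times Y$ and $O_\tau=T_K\times O^Y_\tau$. For
$m\in\sigma^\vee\cap M$,
\begin{equation}\label{monomial}
 f^*\chi^m=\chi^{m\circ\varphi|_K}\otimes\chi^{m\circ\varphi|_L}.
\end{equation}
The first factor is a unit on $T_K$. The second is regular on $Y$, and
it equals $1$ if $m\in\sigma^\perp$, because
$\varphi(L)\subset N_\sigma$.

Let $G_\sigma\subset Y$ be the closed subscheme defined by the second
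factors for $m\in I_\sigma$. Apply Fact 1.1(2) and (\ref{monomial}),
first to $m\in I_\sigma$ and then to $m\in\sigma^\perp\cap M$. We get
$$
 f^{-1}(O_\sigma)=T_K\times G_\sigma\,,\qquad
 f=p\circ\pr_1\ \mbox{ on this scheme},
$$
where $p:T_K\to T_{N/N_\sigma}=O_\sigma$ is the homomorphism induced
by $K\hookrightarrow N/N_\sigma$. In bases adapted to this inclusion,
$$
 p(t_1,\dots,t_k)=(t_1^{d_1},\dots,t_k^{d_k},1,\dots,1),\qquad
 d_i\ge 1,\quad d_1\cdots d_k=\Ind(\sigma),
$$
and there are no trailing $1$'s if $W=N_\R$. So $p$ is an \'etale
covering of degree $\Ind(\sigma)$ of a closed subtorus, and this
subtorus is $B_\sigma$ since $G_\sigma\ne\emptyset$. Both $p$ and
$\pr_1$ are flat onto their images. This proves (c), with
$\widetilde O_\sigma=T_K$. The fiber over $y\in B_\sigma$ is
$p^{-1}(y)\times G_\sigma$, which is the first assertion of (b).

\ihead{Step 2. Irreducible components.}
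By (\ref{pieces}), $G_\sigma$ is the union of the orbits $O^Y_\tau$
with $\tau\in\Sigma'_\sigma$. Being closed, it contains their closures
$V^Y(\tau)$. By Fact 1.1(3), every cone of $\Delta$ that has a face in
$\Sigma'_\sigma$ therefore lies in $\Sigma'_\sigma$. So the fan of
$V^Y(\tau)$, which is the star of $\tau$ in $\Delta$, is
$\Star_\sigma(\tau)$. The correspondence $\tau\mapsto V^Y(\tau)$
reverses inclusions. Hence the irreducible components of $G_\sigma$
are the $V^Y(\tau)$ with $\tau$ primitive. Any intersection of them is
a union of orbits of $Y$.

\ihead{Step 3. Connected components.}
Both $G_\sigma$ and $C_\sigma$ are partitioned into finitely many
nonempty connected pieces indexed by $\Sigma'_\sigma$, namely the
$O^Y_\tau$ and the $\tau^\circ$. In $G_\sigma$ the closure of the
piece $\tau$ is the union of the pieces $\rho\succeq\tau$. In
$C_\sigma$ it is the union of the pieces $\rho\preceq\tau$. So in both
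spaces the open and closed subsets have the same description: they are
the unions of pieces over those sets $A\subset\Sigma'_\sigma$ for
which no cone of $A$ is comparable with a cone of
$\Sigma'_\sigma\setminus A$. Thus the connected components correspond.
If $f$ is proper, then $C_\sigma=\varphi^{-1}(\sigma^\circ)$ by
Fact 1.2, and this set is convex. This proves (b).

\ihead{Step 4. The image.}
Now let $\sigma\in\Sigma$ be arbitrary, and put
$$
 S=r(\sigma^\vee\cap M)\;\subset\;
 \overline S=(\sigma\cap W)^\vee\cap M_\varphi\,.
$$
Lemma 2.1.4, applied to $\nu$, gives
$\nu^{-1}(U_\sigma)=\Spec\C[\overline S]$, and the image of $\nu^*$ in
this ring is $\C[S]$. The map $r$ is onto because $N/N_\varphi$ is
torsion-free, and $\sigma^\vee\cap M$ generates the group $M$. So $S$
generates $M_\varphi$, and the two rings have the same fraction field.
The rational polyhedral cones $r(\sigma^\vee)$ and
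$(\sigma\cap W)^\vee$ both have dual $\sigma\cap W$, so they are
equal. Hence every element of $\overline S$ has a positive multiple in
$S$. The normal, finitely generated ring $\C[\overline S]$ is
therefore finite over $\C[S]$ and is its integral closure. Thus $\nu$
is the normalization of its closed image, and it is a closed embedding
exactly when $S=\overline S$ for all $\sigma$.

Since $\varphi(N')$ has finite index in $N_\varphi$, the map
$T_{N'}\to T_{N_\varphi}$ is onto. So $g$ is dominant and the image of
$\nu$ is $Z$. If $f$ is proper, so is $g$, by Fact 1.2 and
$\varphi^{-1}(|\Sigma_\varphi|)=\varphi^{-1}(|\Sigma|)$. Being
dominant, $g$ is then surjective. This proves (a) and the proposition.
\done

\theme{The statement of Hu, Liu, and Yau.}

In (II) and (III) the cone $\sigma$ belongs to $\Sigma_\varphi$. As in
[H-L-Y], the data of Definitions 2.1.1 and 2.1.2 are then formed for
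the map $N'\to N_\varphi$, that is, for $g$.

\head{Corollary 2.1.5 [assertions (I)--(III)].}
{\it
\begin{itemize}
\item[(1)] Let $f$ be proper. Its image is a closed subvariety $Z$
 with normalization $X_{\Sigma_\varphi}$. Assertions {\rm (II)} and
 {\rm (III)} hold for $g$, with
 $F^c_\sigma=(G_\sigma)_{\rm red}$. The sets $X_\Sigma\setminus Z$ and
 $\nu(O_\sigma)$, $\sigma\in\Sigma_\varphi$, form a flattening
 stratification of $f$.
\item[(2)] For arbitrary $f$, assertions {\rm (I)--(III)} hold as
 printed if and only if $(*)$ holds and $C_\sigma$ is nonempty and
 connected for every $\sigma\in\Sigma_\varphi$. The first condition is
 automatic when $f$ is dominant, and the second when $f$ is proper.
\end{itemize}}

\ihead{Proof.}
(1) Apply part (a) of the proposition to $f$, and parts (b) and (c) to
$g$. The latter map is proper and surjective and its real linear map
is onto, so for it $B_\sigma=O_\sigma$ and $G_\sigma$ is connected.
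As for $f$, the nonempty sets $B_\kappa$, $\kappa\in\Sigma$, partition
$Z$, and $f$ is flat over each. Each is $T_{N'}$-stable, and the
subtorus $T_K$ of Step 1 acts transitively on it. So they are the
$T_{N'}$-orbits in $Z$. These orbits are also the sets
$\nu(O_\sigma)$, because $\nu$ is equivariant with image $Z$ and
$T_{N'}\to T_{N_\varphi}$ is onto.

(2) By (a), assertion (I) is equivalent to $(*)$ together with the
surjectivity of $g$. By (c), $g$ is surjective if and only if no
$C_\sigma$ is empty. Given (I), we may identify $f$ with $g$. By (b),
a fiber over $O_\sigma$ then has $\Ind(\sigma)\cdot|\pi_0(C_\sigma)|$
connected components. So (II) forces each $C_\sigma$ to be connected.
Conversely, if each is connected, then (b) and (c) give (II) and
(III). If $f$ is dominant, then $\nu$ is the identity. If $f$ is
proper, then $C_\sigma=\varphi^{-1}(\sigma^\circ)$ is convex, and it
is nonempty since $\sigma\subset W$. \done

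\subsection{Examples.}

\noindent{\bf Example 2.2.1 [non-normal image].}
The map $\Z\to\Z^2$, $1\mapsto(2,3)$, induces the toric morphism
$\PP^1\to\PP^2$, $t\mapsto[1:t^2:t^3]$. Here
$X_{\Sigma_\varphi}=\PP^1$, while the image is the cuspidal cubic. So
(I) fails. On the positive quadrant, $S$ is generated by $2$ and $3$,
and $\overline S=\Z_{\ge0}$.

The map $\nu$ need not even be injective. The Whitney umbrella
$f(s,t)=(s,st,t^2)$ is a proper toric morphism $\C^2\to\C^3$, with
$\varphi(a,b)=(a,a+b,2b)$ and $g$ the identity. For the cone $\sigma$
spanned by $(1,0,0)$ and $(0,1,0)$ we have
$N/(N_\sigma+\varphi(N'))=\Z/2$. Accordingly the fiber of $f$ over
$(0,0,c)$, $c\ne0$, has two points, as Proposition 2.1.3(b) requires,
although every fiber of $g$ has one.

\head{Example 2.2.2 [failure of properness].}
Let $\varphi$ be the identity of $\Z^2$. Let $\Sigma$ consist of the
faces of the positive quadrant $\sigma$, and let $\Sigma'$ consist of
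$\{0\}$ and the rays through $(1,2)$ and $(2,1)$. The image of $f$ is
$(\C^*)^2\cup\{0\}$, which is not locally closed in $\C^2$. We have
$\Ind(\sigma)=1$, but the fiber over the origin is two disjoint copies
of $\C^*$. They match the two open rays that make up $C_\sigma$.

\head{Example 2.2.3 [a non-reduced fiber].}
Consider the fibration of Braun, Candelas, de la Ossa, and Grassi,
with the fans listed in Example 2.2.2 of [H-L-Y]. The map $\varphi$ is
the projection $\Z^5\to\Z^3$ to the coordinates $(y_1,y_2,y_3)$. Let
$\sigma$ be the ray through $(0,0,1)$. Then $\Ind(\sigma)=1$ and
$L=\{y_1=y_2=0\}$. In the coordinates $(y_3,y_4,y_5)$ the primitive
cones are the rays through
$$
 e'_1=(1,2,3),\qquad e'_2=(2,2,3),\qquad e'_3=(1,1,1).
$$
By Step 1, $G_\sigma$ is cut out in the toric threefold $Y$ by the
single character given by $y_3$. Hence it is the divisor
$$
 G_\sigma=V^Y(e'_1)+2\,V^Y(e'_2)+V^Y(e'_3).
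$$
The rays adjacent to $e'_2$ are $e'_1$, $e'_3$, and $v'_4=(0,-1,0)$.
The vectors $e'_2,e'_3,v'_4$ form a basis of $L$, and
$e'_1+v'_4+3e'_3=2e'_2$. So the middle component is $\PP(1,1,3)$, in
agreement with Table 2-2-2 of [H-L-Y]. The splitting shows in addition
that it occurs with multiplicity two.

\section{Concluding remarks.}

We close with two by-products of the proof and a question that it
leaves aside.

\ihead{Remark 3.1 [divisibility of indices].}
Suppose $W=N_\R$ and $\kappa\preceq\sigma$ in $\Sigma$. Then
$N/(N_\sigma+\varphi(N'))$ is a quotient of the finite group
$N/(N_\kappa+\varphi(N'))$, so $\Ind(\sigma)$ divides $\Ind(\kappa)$.
This is Lemma 2.1.8 of [H-L-Y].

\ihead{Remark 3.2 [dimensions].}
By Step 2, the component attached to a primitive cone $\tau$ has
dimension $\operatorname{rank}L_\sigma-\dim\tau$. When $W=N_\R$ this
equals $\operatorname{codim}\tau-\operatorname{codim}\sigma$.

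\head{Problem 3.3 [hypersurfaces].}
In Sec.\ 3 of [H-L-Y] a hypersurface is restricted to the irreducible
components of a fiber separately. Restrict it instead to the scheme
$\widetilde O_\sigma\times G_\sigma$, and use this to compute the
degenerate fibers of the hypersurface together with their
multiplicities.

\begin{thebibliography}{dC-M-M}

\bibitem[Br]{Br}
V.\ Braun, {\it Toric elliptic fibrations and F-theory
compactifications}, arXiv:1110.4883.

\bibitem[B-P-S]{BPS}
J.I.\ Burgos Gil, P.\ Philippon, and M.\ Sombra, {\it Arithmetic
geometry of toric varieties. Metrics, measures and heights},
Ast\'erisque {\bf 360} (2014); arXiv:1105.5584.

\bibitem[C-L-S]{CLS}
D.A.\ Cox, J.B.\ Little, and H.K.\ Schenck, {\it Toric varieties},
Grad.\ Stud.\ Math.\ 124, Amer.\ Math.\ Soc., 2011.

\bibitem[dC-M-M]{dCMM}
M.A.\ de Cataldo, L.\ Migliorini, and M.\ Musta\c{t}\u{a},
{\it Combinatorics and topology of proper toric maps},
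J.\ reine angew.\ Math.\ {\bf 744} (2018), 133--163.
Statement numbers refer to arXiv:1407.3497.

\bibitem[Fu]{Fu}
W.\ Fulton, {\it Introduction to toric varieties},
Ann.\ of Math.\ Stud.\ 131, Princeton Univ.\ Press, 1993.

\bibitem[H-L-Y]{HLY}
Y.\ Hu, C.-H.\ Liu, and S.-T.\ Yau, {\it Toric morphisms and
fibrations of toric Calabi-Yau hypersurfaces},
Adv.\ Theor.\ Math.\ Phys.\ {\bf 6} (2002), 457--505;
math.AG/0010082.

\end{thebibliography}

\end{document}
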